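\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Had}{\operatorname{Had}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\Enc}{\operatorname{Enc}}
\newcommand{\viol}{\operatorname{viol}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Ck}{\mathcal{C}_k}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\YES}{\mathsf{YES}}
\newcommand{\NO}{\mathsf{NO}}
\newcommand{\AESAT}{\forall\exists\text{-}3\text{-}\mathsf{SAT}}
\newcommand{\QSAT}{\mathsf{Q}_k\text{-}3\text{-}\mathsf{SAT}}
\newcommand{\QCSP}{\mathsf{Q}_k\text{-}q\text{-}\mathsf{CSP}}
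\newcommand{\bo}{\text{-}\mathsf{B}}

\title{On the Size of the Gap for Satisfiability with Bounded Occurrences in the Polynomial-Time Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2007, Haviv, Regev and Ta-Shma proved that $\AESAT$ with bounded occurrences is $\Pi_2$-hard to approximate, with perfect completeness and an unspecified gap $\eps>0$. We prove this for every $\eps<3/64$. We also show that the problem is in $\Sigma_2$ once $\eps\ge0.097$. Thus H{\aa}stad's $7/8$ theorem does not extend to the second level unless the polynomial-time hierarchy collapses.

At level $k$ we obtain every gap below $3/(24k+16)$, and show that the order $1/k$ is optimal. For constraints of arity $q$ over a constant alphabet we find the exact threshold: assuming that the hierarchy does not collapse, hardness for level $k$ holds precisely for the gaps $\eps<\min\{1,(q-1)/k\}$. All the hardness results have bounded occurrences and perfect completeness.
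\end{abstract}

\section{Introduction}\label{sec:intro}

A quantified $3$-CNF formula describes a game. Its variables are split into $k$ blocks, which a universal and an existential player assign in turn, the existential player moving last. Deciding whether she can satisfy all the clauses is complete for the class $\Ck$, where $\Ck=\Pi_k$ for even $k$ and $\Ck=\Sigma_k$ for odd $k$. In the gap problem $\QSAT[1-\eps,1]$, either she can satisfy all the clauses, or her opponent can force at least an $\eps$ fraction of them to be violated. For $k=2$ the problem is called $\AESAT[1-\eps,1]$. The suffix $\B$ indicates that no variable occurs more than $\B$ times.

Ko and Lin showed that the gap problem is $\Ck$-hard for some $\eps>0$~\cite{KL94}, and treated bounded occurrences without perfect completeness~\cite{KL95}. Haviv, Regev and Ta-Shma~\cite{HRT} proved that $\AESAT\bo[1-\eps,1]$ is $\Pi_2$-hard for some $\B$ and some $\eps>0$, and extended this to every level. Their $\eps$ is inherited from the PCP theorem and is then divided by several further constants. Later work refined the occurrence bounds for the exact problem~\cite{DDLS}, but recent applications of the gap problem still use an unspecified $\eps$~\cite{BM}. We know of no earlier explicit value, even for unbounded occurrences. Our main result provides one.

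\begin{theorem}\label{thm:main}
For every $k\ge2$ and every $0<\eps<3/(24k+16)$ there is a constant $\B$ such that $\QSAT\bo[1-\eps,1]$ is $\Ck$-hard, even if every clause has exactly three distinct variables. In particular, $\AESAT\bo[1-\eps,1]$ is $\Pi_2$-hard for every $0<\eps<3/64$ and a suitable $\B$.
\end{theorem}

For $\mathsf{NP}$, H{\aa}stad~\cite{Has} obtained every gap below $1/8$, and it is natural to expect the same at higher levels. The next theorem rules this out unless the hierarchy collapses. Here $\Delta_k=\mathsf{P}^{\Sigma_{k-1}}$, and no bound on occurrences is assumed.

\begin{theorem}\label{thm:upper}
The problem $\AESAT[1-\eps,1]$ is in $\Sigma_2$ for $\eps\ge0.097$. For every $k\ge2$, the problem $\QSAT[1-\eps,1]$ is in $\Delta_k$ for $\eps\ge2/k$.
\end{theorem}

Assuming no collapse, the best gap at level $k$ is therefore $\Theta(1/k)$, and at the second level it lies between $3/64\approx0.047$ and $0.097$. We do not determine the exact constant for $3$-CNF formulas. We do determine it, at every level and for every arity, for the problem $\QCSP$ in which the clauses are replaced by arbitrary constraints on at most $q$ variables.

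\begin{theorem}\label{thm:csp}
Let $k,q\ge2$ and $0<\eps\le1$. If $\eps<\min\{1,(q-1)/k\}$, then $\QCSP\bo[1-\eps,1]$ is $\Ck$-hard for some constant $\B$ and some constant alphabet. Otherwise $\QCSP[1-\eps,1]$ is in $\Delta_k$ for every constant alphabet.
\end{theorem}

For example, at the second level the optimal soundness is $1/2$ for constraints on two variables, while three variables allow any positive soundness. An exact threshold in a similar spirit, with membership in a lower class on the easy side, was recently found by Hirahara and Ohsaka~\cite{HO} for CSP reconfiguration.

The hardness results come from a quantified version of label cover with small soundness and constant degrees. As in~\cite{HRT}, bounded occurrences force us to give the universal player many copies of each symbol, and we must satisfy every constraint even if he fills them inconsistently. The reduction of~\cite{HRT} extracts a majority value with a superconcentrator, which costs a constant factor in the gap. We let the existential player answer all the popular values at once, by list recovery. A few left vertices of the label cover instance may still see too many unpopular values. We allow each right vertex to \emph{excuse} a small fraction of its edges. By expansion, this suffices to repair all those left vertices, and it adds only a small amount to the soundness. Three long code tests then convert the instance into clauses.

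Several ingredients come from earlier work. Checking a game through encodings of its moves goes back to~\cite{CFLS,KL94}; see also~\cite{Dru}. List decoding was used for hardness in the hierarchy by Mossel and Umans~\cite{MU}. Our soundness amplification follows the ideas of Feige and Kilian~\cite{FK} and Moshkovitz~\cite{Mos}, with a collision probability as in~\cite{DS}, and our degree reduction is a variant of that in~\cite{MR}. A different use of expansion to restore perfect completeness appears in~\cite{BV}. The long code is from~\cite{BGS}, our first test is H{\aa}stad's~\cite{Has} with a large noise rate, and the third is a one-sided form of the not-all-equal test analyzed by Kalai~\cite{Kal}.

Section~\ref{sec:prelim} fixes notation and states the known results that the reduction uses. Theorem~\ref{thm:main} is proved in Section~\ref{sec:hard}, Theorem~\ref{thm:upper} in Section~\ref{sec:gap}, and Theorem~\ref{thm:csp} in Section~\ref{sec:csp}.

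\section{Preliminaries}\label{sec:prelim}

\subsection{Quantified satisfiability problems}

\begin{definition}
An instance of $\QCSP[1-\eps,1]$ is a nonempty list of constraints, each on at most $q$ variables over a fixed finite alphabet, together with a partition of the variables into blocks $1,\dots,k$. Block $j$ is \emph{existential} if $k-j$ is even and \emph{universal} otherwise. The blocks are assigned in order, each by the corresponding player. In $\YES$ instances the existential player has a strategy that satisfies all the constraints. In $\NO$ instances the universal player has a strategy that violates at least an $\eps$ fraction of them. In $\QSAT[1-\eps,1]$ the variables are Boolean and the constraints are clauses with at most three literals.
\end{definition}

Constraints may be repeated, and occurrences are counted with multiplicity. All reductions are deterministic polynomial-time many-one reductions.

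\subsection{Expanders, codes and proofs of proximity}

The following three lemmas are standard. For the first, take the expanders of every size used in~\cite{Din}, add loops, and raise them to a constant power.

\begin{lemma}\label{lem:exp}
For every $\lambda>0$ there is a $d$ such that, for every $N$, one can construct in time $\mathrm{poly}(N)$ a $d$-regular multigraph on $N$ vertices, with loops allowed, whose normalized adjacency matrix has norm at most $\lambda$ on functions of mean zero.
\end{lemma}

\begin{lemma}[list recovery; see~\cite{GS,GI}]\label{lem:code}
For all $\ell\ge1$ and $\theta>0$ there are an alphabet $\Omega=\mathbb{F}_2^{\nu}$ and a constant $L$ with the following property. For every message length there is an injective polynomial-time encoding $\Enc$ of the messages by words in $\Omega^n$ such that, given sets $S_1,\dots,S_n\subseteq\Omega$ of size at most $\ell$, at most $L$ messages $M$ satisfy $\Enc(M)_i\in S_i$ for at least $\theta n$ indices $i$. These messages can be found in polynomial time.
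\end{lemma}

One such code is a Reed--Solomon code concatenated with a greedily chosen inner code, both of relative distance close enough to $1$. The Johnson bound gives $L$. To decode, list-recover the inner blocks by exhaustive search and run the algorithm of~\cite{GS}.

\begin{lemma}[PCPs of proximity~\cite{BGHSV,DR}]\label{lem:pcpp}
For every finite alphabet $\Gamma$ with $|\Gamma|\ge2$ and every $\theta>0$ there are $q_0$, $\gamma>0$ and a polynomial-time algorithm as follows. Given a nondeterministic circuit accepting a set $\cP\subseteq\Gamma^n$, it outputs a list of individually satisfiable constraints of arity $q_0$ on $\Gamma$-valued variables that include $z_1,\dots,z_n$. Every $z\in\cP$ extends to an assignment satisfying all the constraints. If an assignment violates less than a $\gamma$ fraction of them, then its $z$ differs from some member of $\cP$ in at most $\theta n$ places.
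\end{lemma}

The cited papers state this for deterministic Boolean circuits, and the constraints may be taken to be clauses. To get the form above, apply their result to a circuit that reads a witness and many copies of the binary encoding of $z$, and checks the witness and the equality of the copies. Take enough copies to fill at least half of the input. Then add the constraints that each $z_i$ equals each of its copies, and repeat constraints so that the two kinds are equally numerous.

\subsection{Orthogonal decompositions}

Let $h$ be a real function of $t$ independent random variables, and let $J$ be a random $s$-element subset of $[t]$. A fixed nonempty set is contained in $J$ with probability at most $s/t$, so the Efron--Stein decomposition gives
\begin{equation}\label{eq:ES}
\E_J\Var\bigl(\E[h\mid\text{the variables in }J]\bigr)\le\frac st\Var(h).
\end{equation}

For $x,y\in\{\pm1\}^K$ we write $\langle x,y\rangle=\frac1K\sum_c x(c)y(c)$. A function $G\colon\{\pm1\}^\Lambda\to\{\pm1\}$ has a Fourier expansion $G(g)=\sum_{\beta\subseteq\Lambda}\widehat G(\beta)\prod_{a\in\beta}g(a)$ with $\sum_\beta\widehat G(\beta)^2=1$. If $G$ is odd, then only sets $\beta$ of odd size appear. If the pairs $(g(a),h(a))$ are independent and have uniform marginals, then
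\begin{equation}\label{eq:fourier}
\E[G(g)G(h)]=\sum_\beta\widehat G(\beta)^2\prod_{a\in\beta}\E[g(a)h(a)].
\end{equation}

\section{Hardness of approximation for quantified 3-SAT with bounded occurrences}\label{sec:hard}

We prove Theorem~\ref{thm:main} for all $k$ at once. We reduce from the $\Ck$-complete problem of deciding a quantified Boolean formula $\Phi(w_1,\dots,w_k)$ with $k$ alternating blocks, the last one existential. The reduction passes through the following problem.

\begin{definition}
A \emph{quantified label cover} instance consists of a biregular bipartite multigraph $(U,V,E)$, a nonempty label set $\Lambda_u$ for each $u\in U$, a nonempty label set $R$ for the vertices of $V$, a map $\pi_e\colon\Lambda_u\to R$ for each edge $e=(u,v)$, and maps $y_1,\dots,y_{k-1}\colon R\to\{\pm1\}^K$.

In round $j<k$, the owner of block $j$ chooses a string $x_{j,v}\in\{\pm1\}^K$ for every $v\in V$. In round $k$, the existential player chooses labels $a_u\in\Lambda_u$ and $\sigma_v\in R$. An edge $e=(u,v)$ is \emph{satisfied} if $\pi_e(a_u)=\sigma_v$. It is \emph{$\delta$-good} if, in addition, $\langle x_{j,v},y_j(\sigma_v)\rangle\ge\delta$ for all $j<k$.
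\end{definition}

\begin{proposition}\label{prop:lc}
For all $k\ge2$ and $0<\delta<1$ there is a polynomial-time map from formulas $\Phi$ to quantified label cover instances, in which $K$, the degrees and the sizes of the label sets are bounded by constants, such that the following hold.
\begin{itemize}
\item If $\Phi$ is true, the existential player can ensure that all edges are satisfied and that $y_j(\sigma_v)=x_{j,v}$ for all $j<k$ and $v\in V$.
\item If $\Phi$ is false, the universal player can ensure that every labeling has at most a $\delta$ fraction of $\delta$-good edges.
\end{itemize}
\end{proposition}

The proof of Theorem~\ref{thm:main} has three steps.
\begin{description}
\item[Step 1:] We replace $\Phi$ by a game in which a move is a sequence of short lists.
\item[Step 2:] We turn that game into a label cover instance, proving Proposition~\ref{prop:lc}.
\item[Step 3:] We turn the label cover instance into a $3$-CNF formula.
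\end{description}
Throughout Steps 1 and 2 we fix $\theta=\delta/(2k+4)$ and $\ell=\lceil1/(\delta^2\theta)\rceil$, and take $\Omega$ and $L$ from Lemma~\ref{lem:code}.

\subsection{Step 1}

A \emph{position} of length $j$ is an assignment to $w_1,\dots,w_j$. It is \emph{winning} if the remaining quantified formula is true, and \emph{losing} otherwise. An \emph{extension} of a position assigns one more block. Fix a polynomial message length and a format in which, for each $j<k$, the messages of round $j$ represent exactly the sets of at most $L^j$ positions of length $j$. Let $\Enc$ and $n$ be given by Lemma~\ref{lem:code}. We call the indices $i\in[n]$ \emph{locations}.

The \emph{list game} has $k-1$ rounds. In round $j$, the owner of block $j$ announces a sequence $T_j=(T_{j,i})_{i\in[n]}$ of subsets of $\Omega$ of size at most $\ell$. The move is \emph{pure} if it is the sequence of singletons $\{\Enc(M)_i\}$ for a message $M$.

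Let $\Gamma$ be the set of $(k-1)$-tuples of subsets of $\Omega$ of size at most $\ell$ in which the $j$th subset is a singleton for every existential $j$. We identify a word $z\in\Gamma^n$ with $k-1$ sequences of lists $S_j=(S_{j,i})_{i\in[n]}$. Given a play $T_1,\dots,T_{k-1}$, a symbol of $\Gamma$ is a \emph{hit at $i$} if its $j$th subset intersects $T_{j,i}$ for every $j<k$. The number of hits of $z$ is the number of locations $i$ such that $z_i$ is a hit at $i$.

\begin{lemma}\label{lem:list}
From $\Phi$ one can construct in polynomial time a nondeterministic circuit accepting a set $\cP\subseteq\Gamma^n$ with the following properties.
\begin{itemize}
\item If $\Phi$ is true, the existential player has a strategy of pure moves that ensures $(T_1,\dots,T_{k-1})\in\cP$.
\item If $\Phi$ is false, the universal player has a strategy of pure moves that ensures that every $z\in\cP$ has fewer than $\theta n$ hits.
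\end{itemize}
\end{lemma}

\begin{proof}
For a sequence of lists $S$, let $D_j(S)$ be the union of the sets represented, in round $j$, by the messages that Lemma~\ref{lem:code} recovers from $S$. It has at most $L^{j+1}$ positions. Both $D_0(\cdot)$ and $M_0$ denote the set containing only the empty position, and $M_k$ is the set of satisfying assignments of $\Phi$. We put $z=(S_1,\dots,S_{k-1})$ in $\cP$ if:
\begin{enumerate}
\item For each existential $j<k$, the sequence $S_j$ is pure. Let $M_j$ be the set that it represents. If block $1$ is existential, then $M_1\ne\emptyset$.
\item For each universal $j$, every position in $D_j(S_j)$ that extends a member of $M_{j-1}$ has an extension in $M_{j+1}$.
\end{enumerate}
These conditions can be verified nondeterministically in polynomial time.

Suppose that $\Phi$ is true. In round $j<k$ the existential player chooses one winning extension of every winning position in $D_{j-1}(T_{j-1})$, and plays the encoding of the resulting set $M_j$. Condition 1 holds, and for existential $j$ all members of $M_j$ are winning. For universal $j$, every extension of a member of $M_{j-1}$ is therefore winning. If it lies in $D_j(T_j)$, it has an extension in $M_{j+1}$. This is condition 2.

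Suppose that $\Phi$ is false. In round $j$ the universal player chooses one losing extension of every losing position in $D_{j-1}(T_{j-1})$, and plays the encoding of the resulting set $M_j^*$. Assume that some $z\in\cP$ has at least $\theta n$ hits. Then $M_j^*\subseteq D_j(S_j)$ for universal $j$, and $M_j\subseteq D_j(T_j)$ for existential $j<k$. The set $M_0$ (if $k$ is even) or $M_1$ (if $k$ is odd) contains a losing position. If $j$ is universal and $M_{j-1}$ contains a losing position, then $M_j^*$ contains a losing extension of it. By condition 2, this extension has a further extension in $M_{j+1}$, which is again losing since block $j+1$ is existential. By induction $M_k$ contains a losing position, a contradiction.
\end{proof}

\subsection{Step 2}

Each right vertex will be attached to one location, and its string $x_{j,v}$ is meant to encode the symbol of move $j$ at that location. Each left vertex will see many constraints of a proof that $z\in\cP$, and many right vertices at each of many locations. We first build the graph and then define the labels.

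\subsubsection{The graph}

Apply Lemma~\ref{lem:pcpp} to $\cP$ and $\theta$. The integers $s<t$ and $b$ and the real $\lambda>0$ are constants chosen below.

A \emph{cell} is a pair consisting of one of the constraints and a location $i$. It has $q_0+1$ \emph{slots}: one for each argument of the constraint, and a \emph{location slot} for the variable $z_i$. The set $U$ consists of all $t$-tuples of cells. A \emph{base label} of $u\in U$ places a symbol of $\Gamma$ in each slot of $u$ so that all $t$ constraints are satisfied. Different slots need not agree, even if they stand for the same variable.

A \emph{probe} consists of a vertex $u\in U$ and a sequence of $s$ of its slots, taken from cells with distinct indices in $[t]$, of which the first is a location slot. The \emph{port} of the probe is the index $p\in[t]$ of its first cell, and its \emph{location} $i(u,p)$ is the location in that cell. Its \emph{name} is the sequence of $s$ variables for which its slots stand. The probes with a given name form a \emph{cloud}.

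Place a graph from Lemma~\ref{lem:exp} on each cloud. The set $V$ consists of all walks $v=(\rho_1,\dots,\rho_b)$ in these graphs, counted with multiplicity. The vertex $v$ has $b$ edges. The $r$th edge leads to the left vertex of $\rho_r$, and we say that it has probe $\rho_r$. All the $\rho_r$ have the same name and location, which we attach to $v$. Every probe belongs to exactly $bd^{b-1}$ edges. Hence the graph is biregular with constant degrees, every left vertex has equally many edges at each port, and a uniform edge has a uniform probe.

\begin{lemma}\label{lem:graph}
For every $\xi>0$, the constants $s,t,b,\lambda$ can be chosen so that the following hold.
\begin{enumerate}
\item[(a)] Let $U'\subseteq U$ have density $\mu$, and let $f(v)$ be the fraction of the edges of $v$ that lead to $U'$. Then $\E_v f(v)^2\le\mu(\mu+\xi)$.
\item[(b)] Let $\varphi\colon V\to[0,1]$. Let $\varphi_i$ be its average over the right vertices with location $i$, and $\varphi_{u,p}$ its average over the right endpoints of the edges of $u$ with port $p$. Then $\E_{u,p}(\varphi_{u,p}-\varphi_{i(u,p)})^2\le\xi$.
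\item[(c)] Fix a play of the list game for which every $z\in\cP$ has fewer than $\theta n$ hits. Call a base label \emph{active} if at least $4\theta t$ of its location slots hold hits at their locations. Give each $u$ a base label and each $v$ a tuple in $\Gamma^s$. Then for at most a $\xi$ fraction of the edges $(u,v)$, the base label of $u$ is active and its values on the probe of the edge equal the tuple of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\omega=1/b+\lambda$. For a function $h$ on probes, let $\bar h$ be its average on each cloud and let $(Hh)(v)=\frac1b\sum_r h(\rho_r)$. If $\bar h=0$, then $\E[h(\rho_r)h(\rho_{r'})]\le\lambda\E h^2$ for $r\ne r'$, so $\E(Hh)^2\le\omega\E h^2$. Splitting a general $h$ as $\bar h+(h-\bar h)$ gives
\begin{equation}\label{eq:H}
\E(Hh)^2\le\E\bar h^2+\omega\E h^2.
\end{equation}
The adjoint $H^*$ averages a function on $V$ over the edges with a given probe. By duality, $\E(H^*\varphi')^2\le\omega\E(\varphi')^2$ whenever $\varphi'$ has mean zero on the walks of each cloud.

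\smallskip\noindent\emph{Part (a).}
Let $h$ indicate the probes whose left vertex is in $U'$, so that $f=Hh$. A name depends on $u$ only through $s$ randomly chosen cells, so \eqref{eq:ES} gives $\E\bar h^2\le\mu^2+\mu s/t$. By \eqref{eq:H}, part (a) holds if $s/t+\omega\le\xi$.

\smallskip\noindent\emph{Part (b).}
For $v$ with location $i$, write $\varphi(v)-\varphi_i=\psi+\varphi'(v)$, where $\psi$ depends only on the name of $v$ and $\varphi'$ has mean zero on the walks of each cloud. The average of $\varphi'$ over a port has mean square at most $\E(H^*\varphi')^2\le\omega$. The mean square of the average of $\psi$ over a port is the expected product of $\psi$ at two independent probes with the same $u$ and $p$. Except with probability $s^2/(t-1)$, these probes share no index other than $p$. In that case their names are independent given the location, and $\psi$ has conditional mean zero. As $|\psi|\le1$, part (b) holds if $2\omega+2s^2/(t-1)\le\xi$.

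\smallskip\noindent\emph{Part (c).}
Let a uniform probe have name $(Y_1,\dots,Y_s)$, and let $Z_1,\dots,Z_s$ be the values in its slots. For $\tau\in\Gamma^r$, let $A_\tau$ be the event that the base label is active and $(Z_1,\dots,Z_r)=\tau$. Define
\[
C_r=\sum_{\tau\in\Gamma^r}\E\bigl[\Pr[A_\tau\mid Y_1,\dots,Y_r]^2\bigr],
\qquad
\kappa=\frac{\min\{\gamma/2,\theta\}}{q_0+1}.
\]
Clearly $C_1\le1$. We show that for $1\le r<s$,
\begin{equation}\label{eq:rec}
C_{r+1}\le(1-\kappa)C_r+o(1),
\end{equation}
where $o(1)$ tends to zero as $t\to\infty$ with $s$ fixed, uniformly in the instance and the labels.

Fix $\tau\in\Gamma^r$ and condition on the values of $Y_1,\dots,Y_r$. Put
\[
P=\Pr[A_\tau],\quad P(y)=\Pr[A_\tau\mid Y_{r+1}=y],\quad P(y,c)=\Pr[A_\tau,\ Z_{r+1}=c\mid Y_{r+1}=y].
\]
Let $g(y)$ be a symbol $c$ that maximizes $P(y,c)$. Thus $g$ is an assignment to the variables of Lemma~\ref{lem:pcpp}, and
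\begin{equation}\label{eq:max}
\sum_cP(y,c)^2\le P(y)\,P(y,g(y))\le P\cdot P(y,g(y))+|P(y)-P|.
\end{equation}
Condition further on the first $r$ slots and the cells containing them. The other $t-r$ cells are independent and uniform, and they determine $A_\tau$. The variable $Y_{r+1}$ is read from a random one of them, and its distribution does not depend on the conditioning. Applying \eqref{eq:ES} with a single index, and then averaging over the further conditioning, we get $\E_y|P(y)-P|\le(t-r)^{-1/2}$.

By Lemma~\ref{lem:pcpp}, either $g$ violates at least a $\gamma$ fraction of the constraints, or the word $(g(z_i))_i$ has fewer than $2\theta n$ hits. We apply Chebyshev's inequality to the other $t-r$ cells. In the first case, with probability $1-o(1)$, at least $\gamma t/2$ of them contain a constraint violated by $g$. In the second case, with probability $1-o(1)$, the assignment $g$ gives a hit in at most $2.5\,\theta t$ of their location slots, while an active label has hits in at least $4\theta t-r\ge3.5\,\theta t$ of them. In both cases every active base label differs from $g$ in at least a $\kappa$ fraction of the slots of these cells. Therefore
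\[
\E_yP(y,g(y))=\Pr[A_\tau,\ Z_{r+1}=g(Y_{r+1})]\le(1-\kappa)P+o(1).
\]
Substituting in \eqref{eq:max}, averaging over $Y_1,\dots,Y_r$ and summing over the at most $|\Gamma|^s$ tuples $\tau$ proves \eqref{eq:rec}.

Finally, for $\tau\in\Gamma^s$ let $h_\tau$ be the indicator of $A_\tau$. By \eqref{eq:H}, the fraction of edges in part (c) is at most
\[
\E_v\max_\tau(Hh_\tau)(v)\le\Bigl(\sum_\tau\E(Hh_\tau)^2\Bigr)^{1/2}\le(C_s+\omega)^{1/2}\le\bigl((1-\kappa)^{s-1}+o(1)+\omega\bigr)^{1/2}.
\]
All three parts follow by taking $s$ large, and then $t$, $b$ and $1/\lambda$ large.
\end{proof}

\subsubsection{The reduction}

Let $K=|\Omega|$, and use the graph of Lemma~\ref{lem:graph} with a $\xi$ satisfying $kK\sqrt\xi\le\theta^3/2$. For $\alpha\in\Omega$ let $\Had(\alpha)=((-1)^{\alpha\cdot c})_{c\in\Omega}$, and for $x\in\{\pm1\}^K$ let
\[
\Dec(x)=\{\alpha\in\Omega:\langle x,\Had(\alpha)\rangle\ge\delta\}.
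\]
The strings $\Had(\alpha)$ are orthonormal, so $|\Dec(x)|\le\delta^{-2}$ and $\Dec(\Had(\alpha))=\{\alpha\}$.

A \emph{right label} consists of a tuple in $\Gamma^s$, a set $O\subseteq[b]$ with $|O|\le\theta b$, and strings $y_1,\dots,y_{k-1}\in\{\pm1\}^K$. For existential $j$ we require $y_j=\Had(\alpha)$, where $\{\alpha\}$ is the $j$th list in the first symbol of the tuple. The label \emph{excuses} the $r$th edge of a right vertex if $r\in O$.

A \emph{left label} of $u$ consists of a base label and a right label for every edge $e$ of $u$. The map $\pi_e$ returns the latter. The tuple in this right label must equal the values of the base label on the probe of $e$. In addition, let $S_j(p)$ be the $j$th list in the location slot of the $p$th cell. For every universal $j$ we require
\begin{equation}\label{eq:legal}
\E_{p\in[t]}\ \max_{\alpha\notin S_j(p)}\ \Pr_e\bigl[e\text{ is not excused and }\alpha\in\Dec(y_j)\bigr]\le2\theta.
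\end{equation}
Here $e$ is a uniform edge of $u$ with port $p$, the excuses and $y_j$ are read from the right label given for $e$, and an empty maximum is $0$. Left labels exist: put singleton lists in the location slots and let the strings $y_j$ encode them. All label sets have constant size, and the construction takes polynomial time.

We read a move $(x_{j,v})_{v\in V}$ as the following move in the list game:
\[
T_{j,i}=\{\alpha:\ \alpha\in\Dec(x_{j,v})\text{ for at least a $\theta$ fraction of the vertices $v$ with location }i\}.
\]
Indeed $|T_{j,i}|\le\ell$. Conversely, a player can realize a pure move $(\{\alpha_i\})_i$ by setting $x_{j,v}=\Had(\alpha_i)$ for all $v$ with location $i$. Both strategies of Lemma~\ref{lem:list} can therefore be used in the label cover game.

For any play, define
\[
\chi_j(u)=\E_{p\in[t]}\ \max_{\alpha\notin T_{j,i(u,p)}}\ \Pr_{e=(u,v)}[\alpha\in\Dec(x_{j,v})],
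\]
where again $e$ has port $p$. Apply Lemma~\ref{lem:graph}(b) to the $K$ functions $\varphi(v)=\one[\alpha\in\Dec(x_{j,v})]$. Since $\varphi_i<\theta$ when $\alpha\notin T_{j,i}$, we obtain $\E_u\max\{\chi_j(u)-\theta,0\}\le K\sqrt\xi$. Consequently,
\begin{equation}\label{eq:chi}
\E_u\chi_j(u)\le2\theta
\qquad\text{and}\qquad
\Pr_u[\chi_j(u)>2\theta\text{ for some }j<k]\le\theta^2/2.
\end{equation}

\subsubsection{Completeness}

Suppose that $\Phi$ is true, and let the existential player follow Lemma~\ref{lem:list}. Then $z=(T_1,\dots,T_{k-1})$ is in $\cP$, so it extends to an assignment satisfying all the constraints of Lemma~\ref{lem:pcpp}. She uses this assignment for all base labels and all tuples, and sets $y_j=x_{j,v}$ at each $v$. For existential $j$ these strings have the required form. Each left label copies the labels of its neighbors. It remains to choose the excuses so that \eqref{eq:legal} holds.

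Call $u$ \emph{bad} if $\chi_j(u)>2\theta$ for some $j$. Since $S_j(p)=T_{j,i(u,p)}$, condition \eqref{eq:legal} holds at every other vertex, whatever the excuses are. It holds at a bad vertex if all but a $\theta$ fraction of its edges are excused. So the next claim finishes the argument.

\begin{claim}
There is a set of edges containing at least a $1-\theta$ fraction of the edges of each bad vertex, and at most $\theta b$ edges of each right vertex.
\end{claim}

\begin{proof}
Let $U'$ be a nonempty set of bad vertices. By \eqref{eq:chi}, its density $\mu$ is at most $\theta^2/2$. Call $v$ \emph{overloaded} if more than $\theta b$ of its edges lead to $U'$. By Lemma~\ref{lem:graph}(a), the fraction of all edges that join $U'$ to overloaded vertices is
\[
\E_v\bigl[f(v)\one[f(v)>\theta]\bigr]\le\mu(\mu+\xi)/\theta\le\theta\mu.
\]
Hence some $u\in U'$ has at most a $\theta$ fraction of its edges leading to overloaded vertices. Select all its other edges, and remove $u$ from $U'$.

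Start with the set of all bad vertices and repeat this until $U'$ is empty. When an edge of $v$ is first selected, $v$ has at most $\theta b$ edges to the current set $U'$. These include all the edges of $v$ that are ever selected.
\end{proof}

\subsubsection{Soundness}

Suppose that $\Phi$ is false, let the universal player follow Lemma~\ref{lem:list}, and fix any labeling. We count the $\delta$-good edges. On these edges the left and right labels agree.

At most a $\theta$ fraction of all edges are excused by their right vertex. By Lemma~\ref{lem:graph}(c), at most a $\xi\le\theta$ fraction are satisfied and have an active base label. At most a $4\theta$ fraction have an inactive base label with a hit in the location slot of their port.

Every remaining $\delta$-good edge $e=(u,v)$ is not excused, and there is a $j<k$ with $S_j(p)\cap T_{j,i}=\emptyset$, where $p$ is its port and $i$ its location. There are two cases.
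\begin{itemize}
\item If $j$ is universal, then $T_{j,i}=\{\alpha\}$ and $x_{j,v}=\Had(\alpha)$, where $\alpha\notin S_j(p)$. As $e$ is $\delta$-good, $\alpha\in\Dec(y_j)$. The symbol $\alpha$ depends only on $u$ and $p$, so by \eqref{eq:legal} these edges form at most a $2\theta$ fraction.
\item If $j$ is existential, then $S_j(p)=\{\alpha\}$ and $y_j=\Had(\alpha)$, where $\alpha\notin T_{j,i}$. As $e$ is $\delta$-good, $\alpha\in\Dec(x_{j,v})$. Again $\alpha$ depends only on $u$ and $p$, so these edges form at most an $\E_u\chi_j(u)\le2\theta$ fraction.
\end{itemize}
The total is at most $(6+2(k-1))\theta=\delta$. This proves Proposition~\ref{prop:lc}.

\subsection{Step 3}

Fix $\eps<3/(24k+16)$. Choose $0<\eta<1$ with $3(1-\eta)^2/(24k+16)\ge\eps$, and an integer $M$ with $2^{-M/2}\le\eta$. Take an instance from Proposition~\ref{prop:lc} with $\delta=\eta^3/M$. In this step $-1$ stands for true and $+1$ for false.

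\subsubsection{The reduction}

For $j<k$, block $j$ consists of the bits $x_{j,v}(c)$. Block $k$ consists of the tables of odd functions
\[
F_v\colon\{\pm1\}^R\to\{\pm1\}\quad(v\in V),\qquad G_u\colon\{\pm1\}^{\Lambda_u}\to\{\pm1\}\quad(u\in U).
\]
Each pair of opposite inputs gets one variable, so every table entry is a literal. We generate a clause by choosing a uniform edge $e=(u,v)$ and one of the following $k+1$ tests, with probability proportional to its weight. Write $\pi=\pi_e$.
\begin{enumerate}
\item \textbf{Projection clauses} (weight $32/3$). Choose $f\in\{\pm1\}^R$ and $g\in\{\pm1\}^{\Lambda_u}$ uniformly. Independently for each $a\in\Lambda_u$, if $f(\pi(a))=1$ set $h(a)=-g(a)$. Otherwise set $h(a)=g(a)$ with probability $3/4$ and $h(a)=-g(a)$ with probability $1/4$. The clause is $F_v(f)\lor G_u(g)\lor G_u(h)$.
\item \textbf{Move clauses} (weight $8$ for each $j<k$). Choose a coordinate $c$, a sign $\zeta$ and $g\in\{\pm1\}^{\Lambda_u}$ uniformly. Set $h(a)=-\zeta\cdot y_j(\pi(a))(c)\cdot g(a)$. The clause is $(\zeta x_{j,v}(c))\lor G_u(g)\lor G_u(h)$.
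\item \textbf{Table clauses} (weight $8/3$). Independently for each $a\in\Lambda_u$, choose $(g_1(a),g_2(a),g_3(a))$ uniformly among the six nonconstant triples of signs. The clause is $G_u(g_1)\lor G_u(g_2)\lor G_u(g_3)$.
\end{enumerate}
The total weight is $W=(24k+16)/3$. Given the edge, all probabilities are multiples of $1/N_0$ for a constant $N_0$, so we can list $N_0$ clauses per edge with exactly this distribution. Each variable belongs to one vertex and the degrees are constant. Hence the number of occurrences is bounded by a constant.

Finally, delete the clauses that contain a literal and its negation. In the other clauses, replace each repetition of a literal by a new variable in the universal block $k-1$. The universal player can set the new variables to false, and the existential player can ignore them. These changes preserve completeness and do not decrease the gap, so we analyze the formula without them.

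\subsubsection{Completeness}

If $\Phi$ is true, the existential player follows Proposition~\ref{prop:lc} and sets $F_v(f)=f(\sigma_v)$ and $G_u(g)=g(a_u)$. If the first literal of a projection clause or a move clause is false, then $h(a_u)=-g(a_u)$, so one of the other two literals is true. A table clause is satisfied because its triple at $a_u$ is nonconstant.

\subsubsection{Soundness}

Suppose that $\Phi$ is false, let the universal player follow Proposition~\ref{prop:lc}, and fix any tables. For an edge $e=(u,v)$ and a set $\beta\subseteq\Lambda_u$ of odd size, let $N=N(f)$ be the number of $a\in\beta$ with $f(\pi(a))=-1$, and define the nonnegative numbers
\begin{align*}
L_1&=\tfrac83\E_f\bigl[\one[F_v(f)=1]\,\bigl(1-(-\tfrac12)^{N}\bigr)\bigr],\\
L_{2,j}&=1-\Bigl\langle x_{j,v},\prod_{a\in\beta}y_j(\pi(a))\Bigr\rangle,\\
L_3&=\tfrac13\bigl(1-3^{1-|\beta|}\bigr).
\end{align*}
The product is taken coordinatewise. Draw $\beta$ with probability $\widehat G_u(\beta)^2$. We claim that the fraction of violated clauses is
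\begin{equation}\label{eq:loss}
\frac1W\E_{e,\beta}\Bigl[L_1+\sum_{j<k}L_{2,j}+L_3\Bigr].
\end{equation}

In the first two tests, fix all choices other than $g$ and $h$. Both $g$ and $h$ are then uniform and $G_u$ is odd, so $G_u(g)=G_u(h)=1$ with probability $(1+\E[G_u(g)G_u(h)])/4$. For a projection clause, the product in \eqref{eq:fourier} is $(-1)^{|\beta|-N}2^{-N}=-(-1/2)^N$, which gives $L_1$. For a move clause, the first literal is false exactly when $\zeta=x_{j,v}(c)$. This has probability $1/2$, and the product is then $-x_{j,v}(c)\prod_{a\in\beta}y_j(\pi(a))(c)$, which gives $L_{2,j}$. For a table clause, expand $\prod_{r=1}^3(1+G_u(g_r))/2$. The terms of odd degree have mean zero, since the distribution is invariant under negating all three inputs. Each pair of inputs has coordinatewise correlation $-1/3$, which gives $L_3$. This proves \eqref{eq:loss}.

Order each $\Lambda_u$ arbitrarily. Call $(e,\beta)$ \emph{decodable} if there is an $a$ among the first $M$ elements of $\beta$ such that $\sigma=\pi(a)$ satisfies
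\[
\widehat F_v(\{\sigma\})\ge\eta\qquad\text{and}\qquad\langle x_{j,v},y_j(\sigma)\rangle\ge\eta\quad\text{for all }j<k.
\]
If $|\beta|<M$, all its elements count as being among the first $M$.

\begin{claim}\label{cl:dec}
The pair $(e,\beta)$ is decodable with probability at most $\eta$.
\end{claim}

\begin{proof}
Label each $u$ by drawing $\beta$ and choosing uniformly among its first $M$ elements. Label each $v$ uniformly among the at most $\eta^{-2}$ labels $\sigma$ with $\widehat F_v(\{\sigma\})\ge\eta$, or arbitrarily if there are none. If $(e,\beta)$ is decodable, then $e$ becomes $\delta$-good with probability at least $\eta^2/M$. Every labeling has at most a $\delta=\eta^3/M$ fraction of $\delta$-good edges, and the claim follows.
\end{proof}

\begin{claim}\label{cl:loss}
If $(e,\beta)$ is not decodable, then $L_1+\sum_jL_{2,j}+L_3\ge1-\eta$.
\end{claim}

\begin{proof}
Call a right label \emph{odd} if it has an odd number of preimages in $\beta$. The number of odd labels is odd, and in particular $N$ is even with probability $1/2$. Since $F_v$ is balanced,
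\begin{equation}\label{eq:L1}
L_1\ge\tfrac83\Bigl(\tfrac12-\E_f\bigl[2^{-N}\one[N\text{ is even}]\bigr]\Bigr).
\end{equation}

\emph{Case 1: there are at least three odd labels.} Then $\Pr[N=0]\le1/8$, so the expectation in \eqref{eq:L1} is at most $\frac18+\frac38\cdot\frac14=\frac7{32}$, and $L_1\ge3/4$. Also $|\beta|\ge3$, so $L_3\ge8/27$. The sum exceeds $1$.

In the remaining cases there is a single odd label $\sigma$, and $N$ is odd exactly when $f(\sigma)=-1$. Let $\beta'$ be the set of elements of $\beta$ that are not mapped to $\sigma$.

\emph{Case 2: $|\beta'|\ge M$.} Let $N'(f)$ count the $a\in\beta'$ with $f(\pi(a))=-1$. It is independent of $f(\sigma)$, and it equals $N$ when $N$ is even. Since $N'(f)+N'(-f)=|\beta'|$, we have $N'\ge M/2$ with probability at least $1/2$. The expectation in \eqref{eq:L1} is therefore at most $(1+2^{-M/2})/4$, and $L_1\ge\frac23(1-\eta)$. Also $|\beta|\ge M+1$, so $L_3\ge\frac13(1-\eta)$.

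\emph{Case 3: $|\beta'|<M$.} Now one of the first $M$ elements of $\beta$ is mapped to $\sigma$, so $\sigma$ fails one of the conditions for decodability. If $\langle x_{j,v},y_j(\sigma)\rangle<\eta$ for some $j$, then $L_{2,j}>1-\eta$, because the product in $L_{2,j}$ equals $y_j(\sigma)$. Otherwise $\widehat F_v(\{\sigma\})<\eta$, and
\[
\Pr_f[F_v(f)=1,\ f(\sigma)=-1]=\tfrac14\bigl(1-\widehat F_v(\{\sigma\})\bigr)\ge\tfrac14(1-\eta).
\]
On this event $N$ is odd, so $1-(-1/2)^N\ge1+2^{-|\beta|}$. Hence
\[
L_1+L_3\ge(1-\eta)\Bigl(\tfrac23\bigl(1+2^{-|\beta|}\bigr)+\tfrac13\bigl(1-3^{1-|\beta|}\bigr)\Bigr)\ge1-\eta,
\]
where we used $2^{1-|\beta|}\ge3^{1-|\beta|}$.
\end{proof}

By \eqref{eq:loss} and Claims~\ref{cl:dec} and~\ref{cl:loss}, the fraction of violated clauses is at least $(1-\eta)^2/W\ge\eps$. This proves Theorem~\ref{thm:main}.

\section{On the size of the gap}\label{sec:gap}

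We now prove Theorem~\ref{thm:upper}. Its two assertions have different proofs.

\subsection{The second level}

Once the universal variables are fixed, there are two ways to find a good assignment. Semidefinite programming beats $7/8$ on the clauses that contained a universal literal, since they have become shorter. An assignment prepared in advance, for other values of the universal variables, satisfies all the remaining clauses. We show that one of the two always does well, and that a $\Sigma_2$ machine can verify this.

We use the following theorem, which underlies the $7/8$-approximation algorithm for satisfiable instances of Max $3$-SAT.

\begin{theorem}[Karloff and Zwick~\cite{KZ}; see also~\cite{Zwi}]\label{thm:KZ}
Let $v_0,v_1,v_2,v_3$ be unit vectors such that
\begin{equation}\label{eq:sdp}
(v_0+v_a)\cdot(v_b+v_c)\le0\qquad\text{whenever }\{a,b,c\}=\{1,2,3\}.
\end{equation}
Then a uniformly random hyperplane through the origin leaves all four vectors on the same side with probability at most $1/8$.
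\end{theorem}

\begin{lemma}\label{lem:sdp}
There is a deterministic polynomial-time test that accepts every satisfiable $3$-CNF formula and has the following property. If it accepts a formula with $m_3$ clauses of length three and $m'$ shorter clauses, then some assignment violates at most $0.1251\,m_3+0.088\,m'$ clauses.
\end{lemma}

\begin{proof}
Consider the semidefinite program with a unit vector $v_0$ and a unit vector for each literal, opposite literals receiving opposite vectors. Impose \eqref{eq:sdp} on the vectors of each clause, padding short clauses with $v_0$. A satisfying assignment gives a solution, with $v_0$ for false and $-v_0$ for true. Conversely, given a solution, choose a random hyperplane and make a literal false if it lies on the side of $v_0$. By Theorem~\ref{thm:KZ}, each clause is violated with probability at most $1/8$.

For a short clause we have $v_3=v_0$. Let $d_1,d_2,d_3$ be the negatives of the three inner products among $v_0,v_1,v_2$. Then \eqref{eq:sdp} gives $d_1+d_2+d_3\ge1$, and the clause is violated with probability $\frac14-\frac1{2\pi}\sum_r\arcsin d_r$. At most one $d_r$ is negative. If $d_3<0$, then $d_2\ge-d_3$, and replacing $(d_2,d_3)$ by $(d_2+d_3,0)$ does not increase the sum, as $\arcsin$ is superadditive on $[0,1]$. By convexity, the probability is thus at most $\frac14-\frac3{2\pi}\arcsin\frac13<0.0878$.

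These probabilities are continuous functions on the compact set of Gram matrices of four unit vectors. So there is an absolute constant $\tau>0$ such that the bounds $0.1251$ and $0.088$ hold even if the right side of \eqref{eq:sdp} is replaced by $\tau$. The test uses the ellipsoid method to accept if the program is feasible, and to reject if this relaxed program is infeasible.
\end{proof}

Let $\Psi(X,Y)$ be an instance of $\AESAT$ with $m$ clauses. For an assignment $x$ to the universal variables $X$, a clause \emph{survives} if none of its universal literals is true. Let $\Psi_x$ consist of the existential parts of the surviving clauses, and let $r(x)=0.1251\,m_3+0.088\,m'$ be the bound of Lemma~\ref{lem:sdp} for $\Psi_x$. Write $\viol(x,y)$ for the number of clauses that $(x,y)$ violates.

\begin{claim}\label{cl:advice}
If $\Psi$ is a $\YES$ instance, then there are assignments $y^1,\dots,y^N$ to $Y$, with $N=O(|X|+1)$, such that for every $x$,
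\begin{equation}\label{eq:advice}
\min\{r(x),\viol(x,y^1),\dots,\viol(x,y^N)\}\le0.0965\,m.
\end{equation}
\end{claim}

\begin{proof}
For each $x'$ fix a satisfying assignment $y(x')$ of $\Psi_{x'}$, and put
\[
Q(x,x')=0.77\,r(x)+0.23\,\viol(x,y(x')).
\]
Let $x$ and $x'$ be independent samples from an arbitrary distribution. A clause with three existential literals is always satisfied by $y(x')$, so it contributes $0.77\cdot0.1251<0.0964$ to $\E Q$. Any other clause is violated by $(x,y(x'))$ only if it survives $x$ and does not survive $x'$. If it survives with probability $a$, it contributes at most
\[
0.77\cdot0.088\,a+0.23\,a(1-a)\le\frac{(0.06776+0.23)^2}{0.92}<0.0964.
\]
So $\E Q\le0.0964\,m$ for every distribution. By the minimax theorem, there is a distribution on $x'$ with $\E_{x'}Q(x,x')\le0.0964\,m$ for all $x$. As in~\cite{LY}, Hoeffding's inequality and a union bound over $x$ give $O(|X|+1)$ samples over which the average of $Q(x,\cdot)$ is at most $0.0965\,m$ for all $x$. The minimum in \eqref{eq:advice} is at most this average.
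\end{proof}

The $\Sigma_2$ machine guesses $y^1,\dots,y^N$. It then checks, for all $x$, that the test of Lemma~\ref{lem:sdp} accepts $\Psi_x$ and that \eqref{eq:advice} holds. By Claim~\ref{cl:advice}, it accepts every $\YES$ instance. If it accepts, then for every $x$ some $y$ violates fewer than $0.097\,m$ clauses. This proves the first assertion of Theorem~\ref{thm:upper}.

\subsection{Higher levels}

The second assertion is the case $q=3$ of the following proposition. The point is that a constraint is too short to involve many blocks, so deleting few constraints makes one block easy to eliminate.

\begin{proposition}\label{prop:elim}
Let $k,q\ge2$ and $\eps\ge(q-1)/k$. Then $\QCSP[1-\eps,1]$ is in $\Delta_k$ for every constant alphabet.
\end{proposition}

\begin{proof}
Order the variables consistently with the blocks. Charge each of the $m$ constraints to the blocks of all its variables except the last one. Some block $j$ is charged by at most $(q-1)m/k\le\eps m$ constraints. If there are any such constraints, keep one and delete the others. Fewer than $\eps m$ constraints are deleted. So the existential player can satisfy all the remaining constraints in a $\YES$ instance, and cannot do so in a $\NO$ instance.

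Call the at most $q$ variables of the kept constraint \emph{special}. Let $y$ be a variable of block $j$ that is not special, and let $R_y$ be the conjunction of the remaining constraints containing $y$. All other variables of $R_y$ belong to earlier blocks. We may therefore move the quantifier of $y$ inward and replace $R_y$ by $\exists y\,R_y$ or $\forall y\,R_y$, as appropriate. This is a polynomial-time predicate of the earlier blocks.

After this is done for all such $y$, block $j$ contains only special variables, and quantifying over them is a conjunction or disjunction of constant size. Every class $\Sigma_i$ and $\Pi_i$ is closed under these operations. The resulting statement thus has at most $k-1$ quantifier blocks, and one query to a $\Sigma_{k-1}$ oracle decides it.
\end{proof}

\section{Extension to general constraints}\label{sec:csp}

For general constraints, Proposition~\ref{prop:lc} matches the bound of Proposition~\ref{prop:elim} exactly.

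\begin{proof}[Proof of Theorem~\ref{thm:csp}]
If $\eps\ge(q-1)/k$, apply Proposition~\ref{prop:elim}. If $\eps=1$, the problem is in $\mathsf{P}$, since it suffices to solve the constant-size game on a single constraint.

Otherwise, let $q'=\min\{q-1,k\}$ and choose $0<\delta<1$ with $(1-\delta)q'/k\ge\eps$. Take an instance from Proposition~\ref{prop:lc}. The variables are the strings $x_{j,v}$ in the blocks $j<k$, and the labels $a_u$ and $\sigma_v$ in block $k$. Their domains have constant size, so we can use one constant alphabet with a surjection onto each domain. Every edge $e=(u,v)$ has $k$ \emph{checks}:
\[
y_j(\pi_e(a_u))=x_{j,v}\quad(j<k),\qquad\text{and}\qquad\pi_e(a_u)=\sigma_v.
\]
For each edge and each set of $q'$ of its checks, we add their conjunction as a constraint. It involves $a_u$ and $q'$ other variables, so its arity is at most $q$. The degrees of the graph are constant, and hence so is the number of occurrences of each variable.

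If $\Phi$ is true, the existential player can pass all the checks. If $\Phi$ is false, note that an edge passing all its checks is $\delta$-good. So the universal player can ensure that at least a $1-\delta$ fraction of the edges fail some check. A failed check violates a $q'/k$ fraction of the constraints of its edge. In total, at least a $(1-\delta)q'/k\ge\eps$ fraction of the constraints are violated.
\end{proof}

Two questions remain open. The first is the exact value of the best gap for $\AESAT$, which lies in $[3/64,\,0.097]$ unless the hierarchy collapses. The second concerns very small $\B$. The constant $\B$ in Theorem~\ref{thm:main} is large and depends on $k$ and $\eps$, whereas~\cite{HRT} obtains an unspecified gap with only two occurrences of each universal variable and three of each existential variable. We do not know the best gap under that restriction.

\end{document}
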